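\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\calclayout

\title[A direct proof of elliptic Harnack's inequality]{A direct proof of
elliptic Harnack's inequality for a singular parabolic equation in
non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the elliptic Harnack's inequality of Kurkinen,
Parviainen and Siltakoski in the whole supercritical singular range. After an
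explicit change of the unknown, a single doubling of variables gives a
Lipschitz bound that is the same for all non-negative solutions, and the
inequality follows by scaling. The only outside result used is the theorem on
sums. The argument needs no room after the time level under consideration.
\end{abstract}
\maketitle

\section{Introduction}

Kurkinen, Parviainen and Siltakoski \cite[Theorem 2.1]{KPS} showed that
non-negative solutions to
\begin{equation}\label{eq:main}
\partial_t u=\Delta_p^q u:=\abs{\nabla u}^{q-p}
\div\bigl(\abs{\nabla u}^{p-2}\nabla u\bigr)
\end{equation}
satisfy a Harnack's inequality without waiting time when the equation is
singular and supercritical. That is, the values of $u(\cdot,t_0)$ in a ball are
comparable to the value at its center, provided that the equation holds in an
intrinsic cylinder around the ball.

Their proof starts from the forward Harnack's inequality. It shortens the
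waiting time, derives a backward inequality, returns to the original time level
by comparison with a supersolution that is infinite on the lateral boundary,
and ends with a chain of intrinsic cylinders. The forward inequality, quoted
there from Parviainen and V\'azquez \cite{PV}, is itself a substantial result.
Its proof in the singular range, given by Kurkinen and Siltakoski \cite{KS},
combines the regularity estimates of Imbert, Jin and Silvestre \cite{IJS} with
an expansion of positivity based on two explicit subsolutions.

In this paper we prove the elliptic inequality directly, without a parabolic
Harnack's inequality, regularity theory, barriers or the comparison principle.
We write $u=G(v)$ for an explicit decreasing function $G$ and show that $v$ is
Lipschitz in space, with a constant that does not depend on the solution. This
takes one computation at the maximum point of a weighted difference quotient.
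Once the value of $u$ at the center is normalized, the Lipschitz bound confines
$v$ to a fixed interval, and both sides of the inequality follow at once.

For the $p$-parabolic equation, where $q=p$, the result is in DiBenedetto's
monograph \cite[Theorem VII.1.2]{DiB}, and DiBenedetto, Gianazza and Vespri
\cite{DGV} treated general equations in divergence form. The use of gradient
bounds to compare values at equal times is familiar from the work of Hamilton
\cite{Ham} and Souplet and Zhang \cite{SZ} on the heat equation, where the
supremum of the solution enters the estimate. See Xu \cite{Xu} for equations of
porous medium type, and Iagar and Lauren\c{c}ot \cite{IaL} for Bernstein's
method applied to functions of a solution to a singular $p$-parabolic equation
with absorption.

Our technique comes from the theory of viscosity solutions. Regularity
estimates by doubling of variables go back to Ishii and Lions \cite{IsL}, and
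their combination with a change of the unknown is the weak Bernstein method of
Barles \cite{Bar1,Bar2}. That a superlinear gradient term can absorb the errors
caused by a cutoff is well known for viscous Hamilton--Jacobi equations, see
for example Armstrong and Tran \cite{AT}. Recently Andrews, Hauer and Slegers
\cite{AHS} and Jeffres and Li \cite{JL} have used two-point maximum principles
to prove global Harnack's inequalities with a waiting time. The latter paper
covers \eqref{eq:main} on closed manifolds and, as we do, applies the theorem
on sums with two independent times. What we add is a choice of $G$ and of the
test function that gives a local bound at equal times, independent of the size
of the solution, in the full range of exponents.

\section{Main Results}

We write $B_r=B_r(0)\subset\R^n$ and, following \cite{KPS},
\[
(x_0,t_0)+Q_r^-(\theta)=B_r(x_0)\times(t_0-\theta r^q,t_0],
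\]
so that $Q_1^-(1)=B_1\times(-1,0]$. Throughout the paper $p>1$ and
\begin{equation}\label{eq:range}
2>q>\begin{cases}
1 & \text{if }p\geq\frac{1+n}{2},\\
\frac{2(n-p)}{n-1}& \text{if }1<p<\frac{1+n}{2}.
\end{cases}
\end{equation}
Equivalently, $1<q<2$ and $(n-1)(2-q)<2(p-1)$. We use this in the form
\begin{equation}\label{eq:delta}
\delta:=b-\max\{n-1,\,p-1\}>0,\qquad\text{where } b:=\frac{2(p-1)}{2-q}.
\end{equation}

\begin{theorem}[Elliptic Harnack's inequality]\label{thm:harnack}
Assume \eqref{eq:range} and let $\sigma>1$. There are positive constants
$\gamma$ and $c$, depending only on $n$, $p$, $q$ and $\sigma$, with the
following property. If $u\geq0$ is a viscosity solution to \eqref{eq:main} in
$Q_1^-(1)$, $(x_0,t_0)\in Q_1^-(1)$ and
\[
(x_0,t_0)+Q^-_{\sigma r}(\theta)\subset Q_1^-(1),\qquad
\theta=c\,u(x_0,t_0)^{2-q},
\]
then
\[
\gamma^{-1}\sup_{B_r(x_0)}u(\cdot,t_0)\leq u(x_0,t_0)
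\leq\gamma\inf_{B_r(x_0)}u(\cdot,t_0).
\]
\end{theorem}

This contains \cite[Theorem 2.1]{KPS}, where the two-sided cylinder
$B_{\sigma r}(x_0)\times(t_0-\theta(\sigma r)^q,t_0+\theta(\sigma r)^q)$ is
required to lie in $Q_1^-(1)$. If $u(x_0,t_0)=0$, the cylinders are empty. In
that case we show that $u(\cdot,t_0)$ vanishes in all of $B_1$.

\section{Preliminaries}

For $\xi\in\R^n\setminus\{0\}$ define the symmetric matrix
\[
S(\xi)=\abs{\xi}^{\frac{q-2}{2}}
\Bigl(I+\bigl(\sqrt{p-1}-1\bigr)\frac{\xi\otimes\xi}{\abs{\xi}^2}\Bigr).
\]
Then $\Delta_p^q\vp=\Tr(S(\nabla\vp)^2D_x^2\vp)$ wherever the spatial gradient
$\nabla\vp$ is non-zero.

As in \cite{KPS}, viscosity solutions are understood in the sense of Ohnuma and
Sato \cite{OS}. We need only the following part of the definition. A solution
$u$ is continuous, and if a $C^2$ function $\vp$ touches $u$ locally from below
at an interior point where $\nabla\vp\neq0$, then
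\begin{equation}\label{eq:visc}
\partial_t\vp\geq\Delta_p^q\vp
\end{equation}
at that point. The opposite inequality holds if $\vp$ touches from above. The
admissibility condition of \cite{OS} plays no role here. It concerns only the
points where $\nabla\vp=0$, and these can be removed by gluing $\vp$ to its
affine Taylor polynomial outside a small neighborhood of the contact point.

If $u$ is a solution, then so are $u+\mu$ for $\mu\in\R$ and
\begin{equation}\label{eq:scaling}
(x,t)\mapsto\lambda u(x_0+Rx,\,t_0+\lambda^{q-2}R^qt)
\qquad\text{for }\lambda,R>0.
\end{equation}

For a continuous function $v$ on an open subset of $\R^N$, let
$\overline J^{2,+}v(z)$ be the set of limits of
$(D\vp_k(z_k),D^2\vp_k(z_k))$, where $z_k\to z$ and $\vp_k\in C^2$ touches $v$
locally from above at $z_k$. Touching from below defines
$\overline J^{2,-}v(z)$. The one result we quote is the theorem on sums
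\cite[Theorem 3.2]{CIL}.

\begin{theorem}\label{thm:sums}
Let $v_1$ and $v_2$ be continuous near $z_1\in\R^N$ and $z_2\in\R^N$
respectively, and let $\phi$ be $C^2$ near $(z_1,z_2)$. Suppose that
$v_1(z)-v_2(z')-\phi(z,z')$ has a local maximum at $(z_1,z_2)$. Then for every
$\kappa>0$ there are symmetric matrices $X_1$ and $X_2$ such that
\[
(D_z\phi,X_1)\in\overline J^{2,+}v_1(z_1),\qquad
(-D_{z'}\phi,X_2)\in\overline J^{2,-}v_2(z_2)
\]
and
\[
\begin{pmatrix}X_1&0\\0&-X_2\end{pmatrix}\leq D^2\phi+\kappa(D^2\phi)^2,
\]
where the derivatives of $\phi$ are evaluated at $(z_1,z_2)$.
\end{theorem}

\section{A change of the unknown}

Let $G$ be smooth with $G'<0$ and put $a=\abs{G'}^{(q-2)/2}$. Then
$(p-1)G''/G'=-b\,a'/a$, and the chain rule gives, wherever $\nabla\vp\neq0$,
\begin{equation}\label{eq:chain}
\frac{\Delta_p^q\,G(\vp)}{G'(\vp)}
=a(\vp)^2\Delta_p^q\vp-b\,a(\vp)a'(\vp)\abs{\nabla\vp}^q.
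\end{equation}
Two special cases motivate our choice of $G$. If $a(v)=v$, then $v=G^{-1}(u)$
is a multiple of $u^{-(2-q)/q}$. The cone $v=L(t)\abs{x}$ solves the
transformed equation when $L'=(n-1-b)L^{q+1}$, so it flattens exactly when
$b>n-1$. This is the effect that controls large values of $u$. If $a(v)=e^v$,
then $v$ is an affine function of $\log u$, which is the quantity to control
when $u$ is small. To have both behaviors we take $a(v)=e^v-1$, that is,
\begin{equation}\label{eq:G}
G(v):=\int_v^\infty(e^{\zeta}-1)^{-\frac{2}{2-q}}\,d\zeta .
\end{equation}
Since $2/(2-q)>1$, the function $G$ is a decreasing homeomorphism of
$(0,\infty]$ onto $[0,\infty)$.

The next lemma is the theorem on sums written out for the new unknown.

\begin{lemma}\label{lem:twopoint}
Let $u_1,u_2>0$ be viscosity solutions to \eqref{eq:main} and let
$v_k=G^{-1}(u_k)$. Suppose that $v_1(x,t)-v_2(y,\tau)-\phi(x,t,y,\tau)$ has a
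local maximum at an interior point, that $\phi$ is $C^2$ near this point, and
that $\xi_1:=\nabla_x\phi$ and $\xi_2:=-\nabla_y\phi$ are non-zero there. Given
an orthonormal basis $\nu_1,\dots,\nu_n$ of $\R^n$, set
\[
a_1=e^{v_1(x,t)}-1,\qquad a_2=e^{v_2(y,\tau)}-1,\qquad
w_i=\bigl(a_1S(\xi_1)\nu_i,\;a_2S(\xi_2)\nu_i\bigr).
\]
Then at the maximum point
\begin{equation}\label{eq:twopoint}
\partial_t\phi+\partial_\tau\phi\leq\sum_{i=1}^nD^2_{(x,y)}\phi\,w_i\cdot w_i
-b\bigl(a_1e^{v_1}\abs{\xi_1}^q-a_2e^{v_2}\abs{\xi_2}^q\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $\vp$ touches $v_1$ from above with $\nabla\vp\neq0$, then $G(\vp)$ touches
$u_1$ from below. We apply \eqref{eq:visc} to $G(\vp)$ and divide by
$G'(\vp)<0$. This shows that $\partial_t\vp$ is at most the right-hand side of
\eqref{eq:chain}. The opposite inequality holds if $\vp$ touches $v_2$ from
below. By continuity both inequalities pass to limits with non-zero spatial
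gradient. Hence Theorem \ref{thm:sums}, with $z=(x,t)$ and $z'=(y,\tau)$, gives
\begin{align*}
\partial_t\phi&\leq a_1^2\Tr\bigl(S(\xi_1)^2Y_1\bigr)
-b\,a_1e^{v_1}\abs{\xi_1}^q,\\
-\partial_\tau\phi&\geq a_2^2\Tr\bigl(S(\xi_2)^2Y_2\bigr)
-b\,a_2e^{v_2}\abs{\xi_2}^q,
\end{align*}
where $Y_k$ is the spatial block of $X_k$. Subtract the second line from the
first. The difference of the trace terms equals
$\sum_i\operatorname{diag}(Y_1,-Y_2)\,w_i\cdot w_i$. We estimate it by testing
the matrix inequality with the vectors $w_i$, extended by zero time components,
and let $\kappa\to0$.
\end{proof}

\section{A universal Lipschitz estimate}

In this section we bound the spatial difference quotients of $v$. We compare
the transforms of $u+2\mu$ and $u+\mu$, rather than $v$ with itself. These
functions satisfy the same equation and are strictly ordered, which keeps the
maximum of the quotient away from $x=y$ without any regularity beyond
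continuity.

\begin{proposition}\label{prop:lip}
Assume \eqref{eq:range}. There is $\eps_0=\eps_0(n,p,q)>0$ such that if
$u\geq0$ is a viscosity solution to \eqref{eq:main} in $Q_1^-(1)$, then
$v=G^{-1}(u)$, with values in $(0,\infty]$, satisfies
\begin{equation}\label{eq:lip}
v(x,0)\leq v(y,0)+\frac{\abs{x-y}}{\eps_0(1-R^2)}
\qquad\text{for all }0<R<1\text{ and }x,y\in B_R.
\end{equation}
\end{proposition}

\begin{proof}
The constant $\eps_0\leq1/4$ is chosen at the end of Step 3.

\textbf{(Step 1)} We first set up the maximum. Fix $0<\mu<1/4$ and let
\[
v_1=G^{-1}(u+2\mu),\qquad v_2=G^{-1}(u+\mu).
\]
These functions are continuous, and $0<v_1<v_2<\infty$. For $j>4/\mu^2$ and
$\tau<0$ define the cutoff
\[
\eta(y,t,\tau)=1-\abs{y}^2+\tau+\frac{\mu}{\tau}-j(t-\tau)^2,
\]
and let
\[
K=\bigl\{(x,t,y,\tau):\ \tau<0,\ \abs{x-y}\leq\eta(y,t,\tau)/4\bigr\}.
\]
On $K$ we have $\eta\geq0$, and therefore
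\[
\mu\leq\abs{\tau}\leq1-\mu,\qquad \abs{t-\tau}\leq j^{-1/2}<\frac\mu2,\qquad
\abs{y}^2\leq1-\mu,\qquad \abs{x}\leq\frac{1+\abs{y}}{2}.
\]
Thus $K$ is compact, and $(x,t)$ and $(y,\tau)$ stay in a compact subset of
$B_1\times(-1,0)$ that does not depend on $j$. By uniform continuity we can fix
$j$ so large that
\begin{equation}\label{eq:diagonal}
v_1(x,t)<v_2(y,\tau)\qquad\text{on }K\cap\{x=y\}.
\end{equation}
From now on $v_1$ is evaluated at $(x,t)$ and $v_2$ at $(y,\tau)$. We claim that
\begin{equation}\label{eq:claim}
\eps_0\,\eta\,(1-e^{v_2-v_1})\leq\abs{x-y}\qquad\text{on }K.
\end{equation}

Suppose not. By \eqref{eq:diagonal} the quotient
$\eta\,(1-e^{v_2-v_1})_+/\abs{x-y}$ vanishes near $\{x=y\}$, so it extends
continuously to $K$. It attains a maximum $1/\eps$, where $0<\eps<\eps_0$. Set
\[
\rho=\eps\eta,\qquad s=\frac{\abs{x-y}}{\rho},\qquad \phi=-\log(1-s).
\]
At a maximum point $P$ we have $x\neq y$, $\eta>0$ and
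$s=1-e^{v_2-v_1}\in(0,1)$. In particular $\abs{x-y}<\eta/4$, so $P$ is an
interior point of $K$. Near $P$ the function $\phi$ is smooth and
$1-e^{v_2-v_1}\leq s$, that is, $v_1-v_2\leq\phi$, with equality at $P$. Hence
$v_1-v_2-\phi$ has a local maximum at $P$.

\textbf{(Step 2)} We estimate the first order terms in \eqref{eq:twopoint}. All
quantities are now evaluated at $P$, and $O(h)$ denotes a scalar or a vector of
size at most $C(n,p,q)h$. Put
\[
E=e^{v_1}\geq1,\qquad L=\frac{1}{(1-s)\rho}\geq1,\qquad
\nu=\frac{x-y}{\abs{x-y}},\qquad \tilde\nu=\nu+s\nabla_y\rho .
\]
Since $e^{v_2}=(1-s)E$, the numbers $a_k=e^{v_k}-1$ satisfy
\begin{equation}\label{eq:a}
a_1-a_2=sE,\qquad 0<a_2<e^{v_2}<E.
\end{equation}
From the definition of $\eta$ we get
\begin{equation}\label{eq:rho}
\rho\leq\eps,\qquad\abs{\nabla_y\rho}\leq2\eps,\qquad D_y^2\rho=-2\eps I,\qquad
\partial_t\rho+\partial_\tau\rho=\eps\Bigl(1-\frac{\mu}{\tau^2}\Bigr)\leq\eps .
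\end{equation}
In particular $\abs{\tilde\nu-\nu}\leq2\eps s\leq1/2$, so that
\begin{equation}\label{eq:tilt}
S(\tilde\nu)\omega=S(\nu)\omega+O(\eps s)\quad\text{for }\abs{\omega}=1,\qquad
\abs{\tilde\nu}^q=1+O(\eps s).
\end{equation}
Differentiating $\phi$ gives $\xi_1=L\nu$ and $\xi_2=L\tilde\nu$. Both are
non-zero, so Lemma \ref{lem:twopoint} applies. By \eqref{eq:rho},
\begin{equation}\label{eq:time}
\partial_t\phi+\partial_\tau\phi=-sL(\partial_t\rho+\partial_\tau\rho)
\geq-\eps sL\geq-\eps\,sE^2L^q,
\end{equation}
and by \eqref{eq:a} and \eqref{eq:tilt},
\begin{equation}\label{eq:first}
a_1e^{v_1}\abs{\xi_1}^q-a_2e^{v_2}\abs{\xi_2}^q
\geq EL^q\bigl(a_1-a_2\abs{\tilde\nu}^q\bigr)=sE^2L^q\bigl(1+O(\eps)\bigr).
\end{equation}

\textbf{(Step 3)} We estimate the second order term. Choose the basis so that
$\nu_1=\nu$. Then $S(\nu)\nu_i=\lambda_i\nu_i$, where $\lambda_1=\sqrt{p-1}$
and $\lambda_i=1$ for $i\geq2$. Fix $i$, and move $x$ and $y$ with the constant
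velocities
\[
\dot x=a_1S(\nu)\nu_i,\qquad \dot y=a_2S(\tilde\nu)\nu_i,
\]
keeping $t$ and $\tau$ fixed. Dots denote derivatives along this line at $P$.
Since $w_i=L^{(q-2)/2}(\dot x,\dot y)$, we have
$D^2_{(x,y)}\phi\,w_i\cdot w_i=L^{q-2}\ddot\phi$. By
\eqref{eq:a}--\eqref{eq:tilt},
\[
\dot x-\dot y=sE\bigl(\lambda_i\nu_i+O(\eps)\bigr),\qquad
\dot\rho=O(\eps E),\qquad\ddot\rho=O(\eps E^2).
\]
Let $\Pi=I-\nu\otimes\nu$. Differentiating the identity $s\rho=\abs{x-y}$ twice,
we find
\begin{align*}
\rho\dot s&=\nu\cdot(\dot x-\dot y)-s\dot\rho
=sE\bigl(\lambda_i\,\nu\cdot\nu_i+O(\eps)\bigr),\\
\rho^2\ddot s&=\frac{\abs{\Pi(\dot x-\dot y)}^2}{s}
-2\rho\dot s\dot\rho-s\rho\ddot\rho
=sE^2\bigl(\lambda_i^2\abs{\Pi\nu_i}^2+O(\eps)\bigr).
\end{align*}
Therefore
\[
\ddot\phi=L^2\bigl((\rho\dot s)^2+(1-s)\rho^2\ddot s\bigr)
=\begin{cases}
sE^2L^2\bigl((p-1)s+O(\eps)\bigr)&\text{if }i=1,\\
sE^2L^2\bigl(1-s+O(\eps)\bigr)&\text{if }i\geq2.
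\end{cases}
\]
We sum over $i$. The convex combination $(p-1)s+(n-1)(1-s)$ is at most
$b-\delta$ by \eqref{eq:delta}, and so
\begin{equation}\label{eq:second}
\sum_{i=1}^nD^2_{(x,y)}\phi\,w_i\cdot w_i
\leq sE^2L^q\bigl(b-\delta+O(\eps)\bigr).
\end{equation}
Insert \eqref{eq:time}, \eqref{eq:first} and \eqref{eq:second} into
\eqref{eq:twopoint} and divide by $sE^2L^q$. This gives
\[
-\eps\leq-\delta+C\eps
\]
with $C=C(n,p,q)$. If we choose $\eps_0=\min\{1/4,\,\delta/(C+1)\}$, this
contradicts $\eps<\eps_0$. Thus \eqref{eq:claim} holds.

\textbf{(Step 4)} It remains to let $\mu\to0$. Let $x,y\in B_R$, put
$h=\abs{x-y}/(\eps_0(1-R^2))$, and suppose first that $h<1$. Take
$t=\tau=-\sqrt\mu$. For small $\mu$ we have
$\eta=1-\abs{y}^2-2\sqrt\mu\geq1-R^2$. Hence $(x,t,y,\tau)\in K$, and
\eqref{eq:claim} gives $v_1\leq v_2-\log(1-h)$. By the continuity of $u$ and of
$G^{-1}\colon[0,\infty)\to(0,\infty]$, we obtain in the limit
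\[
v(x,0)\leq v(y,0)-\log(1-h).
\]
For arbitrary $h$, divide the segment from $y$ to $x$ into $N>h$ equal parts
and apply this estimate to each part. Since $-N\log(1-h/N)\to h$ as
$N\to\infty$, we arrive at \eqref{eq:lip}.
\end{proof}

\section{Proof of the elliptic Harnack's inequality}

We rescale the solution so that the value of $v$ at the center is twice the
variation that Proposition \ref{prop:lip} allows.

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Set
\[
A=\frac{\sigma}{\eps_0(\sigma^2-1)},\qquad c=G(2A)^{q-2},\qquad
\gamma=\frac{G(A)}{G(3A)}.
\]
Suppose that $u(x_0,t_0)>0$ and let $\lambda=G(2A)/u(x_0,t_0)$, so that
$\lambda^{q-2}=\theta$. By \eqref{eq:scaling} and the assumption on the
cylinder,
\[
\tilde u(x,t)=\lambda u\bigl(x_0+\sigma rx,\;t_0+\theta(\sigma r)^qt\bigr)
\]
is a non-negative solution in $Q_1^-(1)$. The function $v=G^{-1}(\tilde u)$
satisfies $v(0,0)=2A$. Proposition \ref{prop:lip} with $R=1/\sigma$, applied to
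the pairs $(x,0)$ and $(0,x)$, gives $A\leq v(x,0)\leq3A$ for all
$x\in B_{1/\sigma}$. As $G$ is decreasing, this means that
\[
\gamma^{-1}\leq\frac{G(3A)}{G(2A)}\leq\frac{u(\cdot,t_0)}{u(x_0,t_0)}
\leq\frac{G(A)}{G(2A)}\leq\gamma\qquad\text{in }B_r(x_0),
\]
which is the desired inequality.

If $u(x_0,t_0)=0$, choose $\lambda>0$ with $\lambda^{q-2}=1+t_0$ and apply
Proposition \ref{prop:lip} to the solution $\lambda u(x,t_0+(1+t_0)t)$. Now
$v(x_0,0)=\infty$, so \eqref{eq:lip} forces $v(y,0)=\infty$ for every
$y\in B_1$. Hence $u(\cdot,t_0)=0$ in $B_1$.
\end{proof}

\end{document}
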